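\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mpr}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Points of every degree on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
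\subjclass[2020]{14G05, 11G10, 14J42}

\begin{abstract}
Let $A$ be an abelian surface over a number field whose geometric N\'eron--Severi group is generated by a polarization of type $(1,d)$. Assume that the squarefree part of $d$ is even, or that $A$ has a rational point of order $2$. We prove that for every $n\geq2$ the points of degree $n$ are Zariski dense in $A$, and that all generalized Kummer varieties of $A$ have Zariski dense rational points. The ground field is not extended, and the Mordell--Weil group may be finite.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ denotes a field finitely generated over $\Q$, and $A$ an abelian surface over $k$. For $n\geq2$, write $Y_n(A)\subset\Sym^nA$ for the variety of effective $0$-cycles of degree $n$ with sum $0$. The Hilbert--Chow morphism $K_{n-1}(A)\to Y_n(A)$ resolves it by the generalized Kummer variety, a simply connected symplectic variety of dimension $2n-2$ \cite{Be}. Following Viray and Vogt \cite{VV}, we consider the density degree set
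\[
\delta(A/k):=\{n\geq1\mid\text{the closed points of degree $n$ are Zariski dense in }A\}.
\]
The problem is to determine this set. It is closely related to the growth of the Mordell--Weil rank in extensions of a given degree (see \cite{MR}, and \cite{LT} for elliptic curves), and to the density of $K_{n-1}(A)(k)$.

For surfaces, the systematic study of density degree sets was begun by Berg, Fu, Gazaki, Porzio, Rawson and Vogt \cite{BFG}. They treat products of curves and draw consequences for related abelian surfaces. Large degrees can be obtained from pencils on a fixed curve, so the difficulty lies in the small degrees. If $\NS(A_{\bar k})=\Z H$ and $(H^2)=2d$, then every smooth curve on $A$ has genus at least $d+1$, and the range left open by this argument grows with $d$. Over $\C$ one has rational maps $A\dashrightarrow\PP^2$ of degree $3$ or $4$ (Chen \cite{Ch}, Huang, Jiang and Yang \cite{HJY}), but they need not be defined over $k$. Similarly, $K_{n-1}(A)(k)$ is obviously dense if $A(k)$ is, while there is no evident supply of general points if $A(k)$ is finite.

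We obtain the following result.

\begin{thm}\label{thm:main}
Assume that $\NS(A_{\bar k})=\Z H$ with $(H^2)=2d$. Assume also that $\ord_2(d)$ is odd, or that $A(k)$ has a point of order $2$. Then the following hold for every $n\geq2$.
\begin{enumerate}
\item[(1)] The closed points of degree $n$ are Zariski dense in $A$. Thus $\delta(A/k)=\Z_{\geq1}$ if $A(k)$ is infinite, and $\delta(A/k)=\Z_{\geq2}$ otherwise.
\item[(2)] $K_{n-1}(A)(k)$ is Zariski dense in $K_{n-1}(A)$.
\item[(3)] If $k$ is a number field, then there are infinitely many extensions $L/k$ of degree $n$ such that $\rk A(L)>\rk A(L')$ whenever $k\subset L'\subsetneq L$.
\end{enumerate}
\end{thm}

The theorem does not cover all abelian surfaces. We leave open the case of higher Picard number, and the case where $\ord_2(d)$ is even and $A(k)[2]=0$.

The paper is arranged as follows. In section \ref{sect:prelim}, we recall the birational models of $K_{n-1}(A)$ given by Bridgeland stability. When $d$ is even and squarefree and $n$ is an odd prime, Pell's equation shows that the last model is $K_{n-1}(B)$ for a Fourier--Mukai partner $B$. In section \ref{sect:free}, we reduce the theorem to the existence of one suitable cycle of each prime degree. These cycles are found by induction. The cycles on $B$ which contain the origin form a copy of $Y_{n-1}(B)$, so they have dense rational points, and we transport them to $A$. The main step is to show that the transported cycles do not again contain a fixed point. This is done in section \ref{sect:form}, by attaching to the family a quadratic form on the Mukai lattice and following it across the flops. The proof is completed in section \ref{sect:proof}. Section \ref{sect:example} contains examples, and the appendix treats $n=2$.

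We finish by indicating the sources of the tools. The relation between Pell's equation, walls and Fourier--Mukai transforms of ideal sheaves is due to Yanagida and Yoshioka \cite{YY}. The description of the birational models is taken from \cite{MYY} and \cite{Y2}. The first curve in the appendix is the one with which Bauer and Szemberg \cite{Ba} bounded Seshadri constants. The birational geometry of Hilbert schemes was applied to rational points by Hassett and Tschinkel \cite{HT}, who proved potential density for some symmetric products of K3 surfaces.

\section{Preliminaries on generalized Kummer varieties.}\label{sect:prelim}

In this section and in section \ref{sect:form}, $A$ is a complex abelian surface, and we assume that
\begin{equation}\label{eq:assume}
\NS(A)=\Z H,\quad (H^2)=2d,\quad d\text{ is even and squarefree},\quad n\text{ is an odd prime}.
\end{equation}

\subsection{The Mukai lattice and Pell's equation.}

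We write $(r,c,a)$ for the Mukai vector of rank $r$, first Chern class $cH$ and Euler characteristic $a$. These vectors form a lattice $\Lambda$ with the pairing
\[
\mpr{(r,c,a),(r',c',a')}=2dcc'-ra'-r'a.
\]
We set $v:=(1,0,-n)$ and $u_0:=(0,0,-1)$. For $j\geq1$, we set
\[
\mathcal I_j:=\{u\in\Lambda\mid u^2=0,\ \mpr{u,v}=j\}.
\]
Thus $v^2=2n$ and $u_0\in\mathcal I_1$. Put $D:=nd$, so that $D\equiv2\bmod4$. The map
\[
\xi(r,c,a):=-(nr+a)-2c\sqrt D
\]
identifies $\mathcal I_j$ with the set of numbers $x+2y\sqrt D$ $(x,y\in\Z)$ of norm $j^2$ with $x\equiv j\bmod 2n$. The rays of the positive cone of $v^\perp\otimes\R$ are spanned by
\[
\left(\tfrac{1}{\sqrt n}\sinh\tau,\ \tfrac1{\sqrt d}\cosh\tau,\ \sqrt n\sinh\tau\right),\qquad\tau\in\R.
\]
For $u\in\mathcal I_j$, the ray $u^\perp$ has the coordinate $\tau(u)=\log(|\xi(u)|/j)$.

\begin{lem}\label{lem:pell}
\begin{enumerate}
\item[(1)] $\mathcal I_2=2\mathcal I_1$, and $\tau(\mathcal I_1)=\Z\lambda$ for some $\lambda>0$.
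\item[(2)] If $n\geq5$, then for each $m\in\Z$ at most two vectors $u\in\mathcal I_3$ satisfy $m\lambda<\tau(u)<(m+1)\lambda$.
\item[(3)] If $n=3$, then $\tau(\mathcal I_3)\subset\frac12\Z\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $nr-a=2$ and $ra=dc^2$, then $r\equiv a\bmod2$ and $ra$ is even. Hence $r$ and $a$ are even. Then $4\mid dc^2$, so $c$ is even.

The set $G:=\xi(\mathcal I_1)$ is a group of units of $\Z[\sqrt D]$. It contains the square of every unit of norm $1$, and it does not contain $-1$. Since $D$ is not a square, $G$ is infinite cyclic.

(2) Since $9\nmid D$, the order $\Z[\sqrt D]$ is maximal at $3$. So it has at most two ideals of norm $9$ other than $(3)$. Suppose that $\xi,\xi'\in\xi(\mathcal I_3)$ generate the same ideal. Then $\xi'/\xi=x+y\sqrt D$ is a unit of norm $1$. As $D\equiv2\bmod4$, $x$ is odd and $y$ is even. Comparing the rational parts modulo $n$, we get $3\equiv3x$. Hence $\xi'/\xi\in G$. Therefore each ideal accounts for at most one vector in the given interval. The ideal $(3)$ accounts for none, because $3=\xi(3u_0)$.

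(3) We write $\xi(u)=3x+2y\sqrt D$, so that $3(x^2-1)=4dy^2$. If $3\nmid x$, then $9\mid dy^2$, and so $3\mid y$. Thus $3\mid xy$. The unit
\[
\xi(u)^2/9=(2x^2-1)+\tfrac{4xy}{3}\sqrt D
\]
has rational part $\pm1$ modulo $6$, so it belongs to $\pm G$.
\end{proof}

\subsection{Birational models.}

The N\'eron--Severi lattice of $K_{n-1}(A)$ with its Beauville form is $v^\perp$ \cite{Y1}. By \cite{Y2}, the interior of the movable cone is a component of the complement of the rays $u^\perp$, $u\in\mathcal I_1\cup\mathcal I_2$, in the positive cone. The ray $u_0^\perp$ gives the Hilbert--Chow morphism. By Lemma \ref{lem:pell} (1), the other boundary ray is ${u'}^\perp$, where
\[
u'\in\mathcal I_1,\qquad |\tau(u')|=\lambda.
\]
The rank and the first Chern class of $u'$ are non-zero. Let $B$ be the moduli space of stable sheaves whose Mukai vector is the one of $\pm u'$ with positive rank. These sheaves are semi-homogeneous bundles, and $A$ acts transitively on $B$ by translations. We need the following known facts.

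\begin{thm}[\cite{MYY}, \cite{YY}, \cite{Y2}]\label{thm:models}
There are stability conditions $\sigma_0,\dots,\sigma_s$, lying in consecutive chambers for $v$, with the following properties.
\begin{enumerate}
\item[(1)] Let $X_i$ be the fiber over $0$ of the Albanese map of the moduli space $M_{\sigma_i}(v)$. It is a projective irreducible symplectic manifold, with a universal object $\cE_i$ on $X_i\times A$. We have $X_0=K_{n-1}(A)$, and $\cE_0$ is the universal ideal sheaf.
\item[(2)] The nef cones of $X_0,\dots,X_s$ subdivide the movable cone. The manifolds $X_{i-1}$ and $X_i$ share the dense open set of objects which are stable on the wall between $\sigma_{i-1}$ and $\sigma_i$. The common ray of their nef cones has degree $0$ on curves of $S$-equivalent objects, and it is orthogonal to the Mukai vectors of all Jordan--H\"older factors on the wall.
\item[(3)] $B$ is a fine moduli space, and $\NS(B)=\Z H_B$ with $(H_B^2)=2d$. The associated Fourier--Mukai transform, composed with a shift, a line bundle twist and possibly the derived dual, identifies $X_s$ with a fiber of the summation map on the Hilbert scheme of $n$ points of $B$. It takes $\cE_s$ to the universal ideal sheaf, up to a line bundle from $X_s$, and it takes $u'$ to $(0,0,-1)$.
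\end{enumerate}
\end{thm}

The Albanese map is given by the determinants of an object and of its Fourier--Mukai transform to $\widehat A$. Hence it is additive in exact triangles. It is equivariant for $A\times\widehat A$, which acts transitively on its target \cite{Y1}.

We fix a holomorphic $2$-form $\omega$ on $A$ with $\int_A\omega\bar\omega=1$. It induces a $2$-form $\eta$ on every smooth variety parametrizing objects on $A$, and $\eta$ is the symplectic form on each $X_i$ \cite{Mu}. This form is defined by the trace of the square of the Atiyah class \cite[Chap.\ 10]{HL}, so it is also additive in exact triangles. For a family of ideal sheaves with cycles $z_1+\dots+z_n$, we have $\eta=\sum z_i^*\omega$.

\section{Free cycles.}\label{sect:free}

In this section, $A$ is an abelian surface over $k$ of geometric Picard number $1$. Then $A_{\bar k}$ is simple, and its endomorphism ring is $\Z$ by the classification of endomorphism algebras of abelian surfaces \cite[Chap.\ 5 and 9]{BL}. We recall that $A(F)=A(k)$ if $F/k$ is purely transcendental.

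\begin{defn}
Let $F$ be a finitely generated purely transcendental extension of $k$. A cycle $x_1+\dots+x_n\in Y_n(A)(F)$, with $x_i\in A(\bar F)$, is a \emph{free cycle of degree $n$} if
\[
a_1x_1+\dots+a_nx_n\in A(\bar k),\quad a_i\in\Z,
\]
holds only for $a_1=\dots=a_n$.
\end{defn}

The image of a free cycle under a $k$-isogeny is free. The points of a free cycle are distinct. They form one orbit of $\Gal(\bar F/F\bar k)$, because the sum over an orbit lies in $A(F\bar k)=A(\bar k)$. Thus $F(x_1)$ has degree $n$ over $F$ and is regular over $k$.

\begin{lem}\label{lem:dense}
If $A$ has a free cycle of degree $n\geq2$, then the three conclusions of Theorem \ref{thm:main} hold for this $n$.
\end{lem}

\begin{proof}
Let $A^n_0$ be the kernel of the sum $A^n\to A$, and set $x:=(x_1,\dots,x_n)$. No non-zero homomorphism $A_0^n\to A$ kills $x$. Hence the multiples $mx$, $m\neq0$, are Zariski dense in $A_0^n$ over $\bar F$. Each $mx$ is a free cycle, and defines a $k$-rational map from an affine space to $Y_n(A)$. The union of the images of these maps is dense.

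By Hilbert's irreducibility theorem \cite[Chap.\ 12 and 13]{FJ}, each of these maps sends a Zariski dense set of $k$-points to cycles which are closed points of degree $n$. Hence such cycles are dense in $Y_n(A)$. This proves (1) and (2).

Assume that $k$ is a number field. Only finitely many torsion points have degree at most $n!$, and the differences $x_i-x_j$ $(i\neq j)$ are not constant. So we may require that the differences specialize to points of infinite order. Then every non-zero multiple of the specialization of $x_1$ generates the same field $L$ of degree $n$, which gives the inequality in (3). Since $F(x_1)/k$ is regular, $L$ can be chosen linearly disjoint from any given finite extension of $k$. So there are infinitely many such $L$.
\end{proof}

\begin{lem}\label{lem:product}
If $A$ has free cycles of degrees $m$ and $m'$, then it has a free cycle of degree $mm'$.
\end{lem}

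\begin{proof}
Let $\sum_{i=1}^mx_i$ be defined over $F$, and let $\sum_{j=1}^{m'}y_j(t)$ be defined over $k(t)$, where $t=(t_1,\dots,t_N)$. We choose a basis $e_1,\dots,e_m$ of $F(x_1)$ over $F$. Let $\iota_i\colon F(x_1)\to\bar F$ be the embedding with $\iota_i(x_1)=x_i$. We take new variables $z_{\mu\nu}$ and set
\[
t^{(i)}_\mu:=\sum_\nu z_{\mu\nu}\,\iota_i(e_\nu).
\]
These $mN$ elements are algebraically independent over $\bar F$. The $mm'$ points $x_i+y_j(t^{(i)})$ form a cycle of sum $0$ which is defined over $F(z_{\mu\nu})$.

Suppose that $\sum a_{ij}(x_i+y_j(t^{(i)}))\in A(\bar k)$. For each $i$, the point $\sum_ja_{ij}y_j(t^{(i)})$ is algebraic both over $k(t^{(i)})$ and over $F(t^{(l)}\mid l\neq i)$. So it lies in $A(\bar k)$. Hence $a_{ij}=a_i$ does not depend on $j$, and this point is $0$. Then $m'\sum a_ix_i\in A(\bar k)$, so all $a_i$ are equal.
\end{proof}

\section{A quadratic form and the walls.}\label{sect:form}

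We return to the situation \eqref{eq:assume}.

\subsection{Properly semi-stable objects.}

We consider one of the walls in Theorem \ref{thm:models} (2).

\begin{lem}\label{lem:JH}
Let $w_1,\dots,w_t$ $(t\geq2)$ be the Mukai vectors of the Jordan--H\"older factors of a properly semi-stable object with Mukai vector $v$.
\begin{enumerate}
\item[(1)] $\mpr{w_l,v-w_l}\geq3$ for all $l$.
\item[(2)] On any subvariety of $X_{i-1}$ or $X_i$ whose general member has factors of these classes, $\eta$ has rank at most $2n-6$. The rank is smaller unless $t=2$ and $\mpr{w_1,w_2}=3$.
\item[(3)] If $t=2$ and $\mpr{w_1,w_2}=3$, then $w_1$ or $w_2$ belongs to $\mathcal I_3$.
\end{enumerate}
\end{lem}

\begin{proof}
The $w_l$ lie in a lattice of signature $(1,1)$. Since $A$ is an abelian surface and the factors have the same phase, they lie in the closure of its positive cone. As $v$ is primitive, $w:=w_l$ is not proportional to $v$. Hence $\mpr{w,v-w}>0$ and
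\begin{equation}\label{eq:hodge}
\mpr{w,v-w}^2>w^2\,(v-w)^2.
\end{equation}

(1) If $\mpr{w,v-w}\leq2$, then one of the even numbers $w^2$, $(v-w)^2$ is zero by \eqref{eq:hodge}. So $w$ or $v-w$ belongs to $\mathcal I_1\cup\mathcal I_2$. This is impossible in the interior of the movable cone.

(2) After a generically finite base change, we may assume that the factors form families. By additivity, $\eta$ is pulled back from the product of the moduli spaces of the factors. Fixing the Albanese image of the sum cuts out a subvariety of codimension $4$ in this product, by the equivariance under $A\times\widehat A$. Its dimension is
\[
\sum_l(w_l^2+2)-4=2n-4+2t-\sum_l\mpr{w_l,v-w_l}\leq2n-4-t.
\]
The claim follows.

(3) We have $w_1^2+w_2^2=2n-6$ and $w_1^2w_2^2<9$. If neither vector is isotropic, then $w_1^2=w_2^2=2$ and $n=5$, because $n$ is odd. For $w_1=(r,c,a)$ we then have $5r-a=5$ and $dc^2-ra=1$. But $d$ and $ra=5r(r-1)$ are even, which is a contradiction.
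\end{proof}

\subsection{The quadratic form.}

In the rest of this section, we assume that $n\geq5$ and set $N:=n-2$.

Let $\Sigma_s\subset X_s$ be an irreducible subvariety of dimension $2N$ on which $\eta$ is generically non-degenerate. By Lemma \ref{lem:JH} (2), its general member is stable on all the walls. So it has a birational transform $\Sigma_i\subset X_i$ for each $i$. We take a smooth projective variety $S$ with compatible birational morphisms to all the $\Sigma_i$. For $\gamma\in H^4(S,\C)$, we set
\[
I(\gamma):=N^2\,\frac{\int_S\gamma\,(\eta\bar\eta)^{N-1}}{\int_S(\eta\bar\eta)^N}.
\]
This is unchanged if we pull back to a blow-up of $S$.

We call a closed subset \emph{negligible} if $\eta^{N-1}$ vanishes on the smooth locus of each of its components. The form then vanishes on every smooth variety which maps to that subset. If $S\setminus S^\circ$ is negligible, then the value of $I$ on an algebraic class depends only on its restriction to the Chow group $CH^2(S^\circ)_\Q$, by the localization sequence.

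For a class $\Phi$ in $K$-theory, we put $\Delta(\Phi):=2\rk(\Phi)\ch_2(\Phi)-c_1(\Phi)^2$. It is unchanged by shifts, by duals and by tensoring with line bundles.

\begin{defn}
For $x\in\Lambda$ and a family $\cE$ on $S\times A$, we set $\Phi_x(\cE):=Rp_{S*}(\cE\otimes p_A^*x^\vee)$, where $x$ is lifted to $K(A)$. We define quadratic forms on $\Lambda$ by
\[
Q_i(x):=I\bigl(\Delta(\Phi_x(\cE_i))\bigr),\qquad 0\leq i\leq s.
\]
\end{defn}

\begin{prop}\label{prop:jump}
$Q_i-Q_{i-1}$ is a real linear combination of the forms $\mpr{x,u}\mpr{x,v-u}$, where $u\in\mathcal I_3$ and $u^\perp$ is the common ray of the nef cones of $X_{i-1}$ and $X_i$.
\end{prop}

\begin{proof}
Let $F\subset X_{i-1}$ be the locus of objects which have exactly two factors on the wall, with $\mpr{w_1,w_2}=3$. The other properly semi-stable objects form a closed subset, since the decomposition of $v$ into classes of factors can only be refined under specialization. This subset is negligible by Lemma \ref{lem:JH} (2). Let $U$ be its complement.

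Over $U$, the wall crossing is Mukai's elementary transformation (\cite[sect.\ 3]{Mu}; see \cite{AB} for complexes). We recall its description. A component of $F$ parametrizes non-split extensions $E'\to E\to E''$ of stable objects of classes $w_1,w_2$. It is a bundle with fibers $\PP(\Ext^1(E'',E'))=\PP^2$ over a smooth variety $T$ of pairs $(E',E'')$, and $\dim T=2n-6$. Its normal space is $\Ext^1(E',E'')$. Let $\widetilde U\to U$ be the blow-up along $F$, with exceptional divisor $\iota\colon R\to\widetilde U$. We write $\cE$ for the pull-back of $\cE_{i-1}$. On $R\times A$ there is an exact triangle $\cE'\to\cE|_R\to\cE''$. We define $\cE^+$ by the triangle
\[
\cE^+\to\cE\to\iota_*\cE''.
\]
At a point of $R$, the object $\cE^+$ is the non-split opposite extension given by the normal vector. So $\cE^+$ defines a morphism $\widetilde U\to X_i$, and it is the pull-back of $\cE_i$ up to a line bundle.

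The components of $R$ are disjoint and contribute additively, so we may treat one of them. Let $n_1,n_2$ be the ranks, and $a_1,a_2$ the first Chern classes, of $\Phi_x(\cE')$ and $\Phi_x(\cE'')$. Thus $n_l=-\mpr{x,w_l}$. We put $\epsilon:=R|_R$. By the Grothendieck--Riemann--Roch theorem,
\[
\ch(\Phi_x(\cE^+))=\ch(\Phi_x(\cE))-\iota_*\left(n_2+a_2-\tfrac12n_2\epsilon+\cdots\right).
\]
Since $c_1(\Phi_x(\cE))|_R=a_1+a_2$, we get
\[
\Delta(\Phi_x(\cE^+))-\Delta(\Phi_x(\cE))=\iota_*(2n_2a_1-2n_1a_2+n_1n_2\epsilon).
\]
After tensoring with vector bundles on $R$, the families $\cE'$ and $\cE''$ are pulled back from quasi-universal families on $T$. Hence $a_l=n_l\ell_l+b_l$, where $\ell_l\in CH^1(R)_\Q$ does not depend on $x$ and $b_l$ is pulled back from $T$. The difference above is therefore
\[
n_1n_2\,\iota_*(2\ell_1-2\ell_2+\epsilon)+\iota_*(2n_2b_1-2n_1b_2).
\]
The second term is supported over a divisor of $T$. This support is negligible, because $\eta|_R$ comes from $T$ and $\dim T=2N-2$.

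After blowing up $S$, we may assume that the inverse image $S^\circ$ of $U$ maps to $\widetilde U$. Its complement is negligible. We pull back to $S^\circ$ and apply $I$. The result is $\mpr{x,w_1}\mpr{x,w_2}$ times a real number which does not depend on $x$. We conclude by Lemma \ref{lem:JH} (3).
\end{proof}

\subsection{Cycles through a fixed point.}

For $p\in A$, let $W_p(A)\subset K_{n-1}(A)$ be the closure of the set of reduced subschemes containing $p$. It is birational to $K_{n-2}(A)$, and $\eta$ is generically non-degenerate on it.

\begin{lem}\label{lem:value}
If $\Sigma_0=W_p(A)$, then
\[
Q_0(x)=-Nx^2-\frac{2N^2}{n-1}\mpr{x,v}^2-\frac N{n-1}\mpr{x,u_0}\mpr{x,nu_0-Nv}.
\]
\end{lem}

\begin{proof}
Since $I$ is a ratio of integrals, we may compute on a generically finite cover. We set
\[
V:=\{(z_1,\dots,z_n)\in A^n\mid z_1+\dots+z_n=0,\ z_n=p\}.
\]
It is a translate of $A\otimes L$, where $L\subset\Z^{n-1}$ is the lattice of vectors with sum $0$. We give $L_\R$ the standard metric. The linear part $\ell_i\in L_\R^*$ of $z_i$ satisfies
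\[
\ell_n=0,\qquad|\ell_i|^2=\frac N{n-1},\qquad|\ell_i-\ell_j|^2=2\qquad(i,j<n,\ i\neq j).
\]
We represent classes by invariant forms and take an orthonormal basis of $L_\R$. Then $\eta=\sum_{\alpha=1}^N\omega_\alpha$ and $\theta:=\sum_iz_i^*H=\sum_{\alpha=1}^NH_\alpha$, where the index $\alpha$ denotes the copy in the $\alpha$-th coordinate. Each term of $\eta^{N-1}$ omits exactly one coordinate. For the class $\varrho=[\omega\bar\omega]$ of a point and a linear form $\ell$, this gives
\[
I(\theta^2)=2dN,\qquad I(\ell^*\varrho)=|\ell|^4.
\]

As $n\geq5$, the forms $\ell_i-\ell_j$ $(i<j)$ are pairwise non-proportional. So the loci $\{z_i=z_j\}$ meet each other in codimension $4$. We remove these intersections, which are negligible. Then we blow up the loci, obtaining disjoint exceptional divisors $R_{ij}$. The resulting variety maps to $W_p(A)$. The universal subscheme pulls back to the union of the graphs $\Gamma_i$ of the $z_i$, and its structure sheaf has the class $\sum_j\cO_{\Gamma_j}(-\sum_{i<j}R_{ij})$. On $V$, the class $R_{ij}^2$ pushes forward to $-(\ell_i-\ell_j)^*\varrho$, and $R_{ij}\cdot z_l^*H$ pushes forward to $0$. We set
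\[
w:=\sum_i|\ell_i|^4=\frac{N^2}{n-1},\qquad e:=\sum_{i<j}|\ell_i-\ell_j|^4=2(n-1)N+w.
\]
For $x=(r,c,a)$, the class $\Phi:=\Phi_x(\cE_0)$ then satisfies
\[
\rk\Phi=a-nr,\qquad I(c_1(\Phi)^2)=2dNc^2-r^2e,\qquad I(\ch_2(\Phi))=-aw+\tfrac12re.
\]
We put $t:=\mpr{x,v}=nr-a$ and use $2dc^2=x^2+2r(nr-t)$. Then
\[
Q_0(x)=-Nx^2-2wt^2+(e-2nN)r^2+(2nw-e+2N)rt.
\]
Here $e-2nN=-nN/(n-1)$ and $2nw-e+2N=N^2/(n-1)$. Since $r=\mpr{x,u_0}$, the formula follows.
\end{proof}

We choose an origin $o\in B$ such that Theorem \ref{thm:models} (3) identifies $X_s$ with $K_{n-1}(B)$.

\begin{thm}\label{thm:key}
Assume \eqref{eq:assume} and $n\geq5$. Then the birational transform of $W_o(B)$ in $K_{n-1}(A)$ is different from $W_p(A)$ for every $p\in A$.
\end{thm}

\begin{proof}
Suppose that $\Sigma_s=W_o(B)$ and $\Sigma_0=W_p(A)$. The functor in Theorem \ref{thm:models} (3) induces an isometry of Mukai lattices, and it preserves the classes $\Phi_x$ up to shifts, duals and line bundles. The normalization of $\eta$ says that $\eta$ and $\bar\eta$ have Beauville pairing $1$. This condition is birationally invariant, so the functional $I$ is the same for $A$ and for $B$. Hence $Q_s$ is given by the formula of Lemma \ref{lem:value} with $u'$ in place of $u_0$.

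We identify $\Lambda_\R$ with its dual, and regard quadratic forms as elements of $\Sym^2\Lambda_\R$. Then
\[
Q_s-Q_0=\frac N{n-1}\,(u_0-u')\cdot b,\qquad b:=n(u_0+u')-(n-2)v.
\]
We have $0\neq u_0-u'\in v^\perp$ and $\mpr{b,v}=-2n(n-3)\neq0$. By Proposition \ref{prop:jump} and Lemma \ref{lem:pell} (2), there are $u_1,u_2\in\mathcal I_3$ and $c_1,c_2\in\R$ such that
\[
(u_0-u')\cdot b=c_1\,u_1\cdot(v-u_1)+c_2\,u_2\cdot(v-u_2).
\]
Evaluating at $x=v$, we get $c_1+c_2=0$. Hence the right hand side is
\[
c_2\,(u_1-u_2)\cdot(u_1+u_2-v).
\]
Since $u_1-u_2\in v^\perp$ and $b\notin v^\perp$, unique factorization shows that $b$ is proportional to $u_1+u_2-v$. As $\mpr{u_1+u_2-v,v}=-2(n-3)$, we have $b=n(u_1+u_2-v)$. Therefore
\[
2v=n(u_1+u_2-u_0-u').
\]
This is impossible, because $v$ is primitive and $n\geq5$.
\end{proof}

\section{Points of prime degree.}\label{sect:proof}

\subsection{The field of definition.}

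Let $K$ be a finitely generated field of characteristic $0$, with an embedding $\bar K\subset\C$. Let $A$ be an abelian surface over $K$ such that $A_\C$ and $n$ satisfy \eqref{eq:assume}.

\begin{lem}\label{lem:descent}
$B$ has the structure of an abelian surface over $K$ for which $X_s=K_{n-1}(B)_\C$, and the birational map $X_s\dashrightarrow X_0$ is defined over $K$.
\end{lem}

\begin{proof}
The vector $u'$ is Galois invariant, so the moduli space $B$ is defined over $K$. It is a torsor under its Albanese variety. For $b\in B(\C)$, let $S_b$ be the corresponding bundle. The transform of a general ideal sheaf $I_Z\in X_0$ is the ideal sheaf of a reduced subscheme $Z'\subset B_\C$. Computing its derived fibers, we get
\[
Z'=\Bigl\{b\in B(\C)\Bigm|\sum_i\dim\Ext^i(S_b,I_Z)>1\Bigr\}.
\]
This description is compatible with $\operatorname{Aut}(\C/K)$. Hence $Z\mapsto Z'$ is a rational map over $K$, and it is birational onto a fiber $Y$ of the Albanese map of $\Sym^nB$.

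The pull-back by $-1_A$ is an involution of $B$ over $K$, and it preserves $Y$. It reverses the transitive action of $A$, so it is the inversion with respect to any of its fixed points. With such an origin, $Y$ is the fiber over a $2$-torsion point. Since $n$ is odd, exactly one fixed point $o$ satisfies $n[o]\in Y$. By uniqueness $o\in B(K)$. Taking $o$ as the origin, we have $Y=Y_n(B)$.
\end{proof}

\begin{prop}\label{prop:prime}
Assume that $A(K)$ is finite. If $n\geq5$, assume also that $Y_{n-1}(B)(K)$ is Zariski dense. Then $A$ has infinitely many closed points of degree $n$ whose conjugates have sum $0$.
\end{prop}

\begin{proof}
Suppose not. For $0<m<n$ and $p\in A(K)$, let $Y_{m,p}\subset Y_n(A)$ be the locus of cycles which have a subcycle of degree $m$ and sum $p$. A $K$-rational cycle which is not a closed point has a proper $K$-rational subcycle. Hence all but finitely many points of $Y_n(A)(K)$ lie on the finitely many varieties $Y_{m,p}$.

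Each $Y_{m,p}$ is geometrically irreducible of dimension $2n-4$, and its general cycle is reduced. Since $m\neq n-m$, a general cycle has only one subcycle of degree $m$ and sum $p$. So $Y_{m,p}$ is birational over $\C$ to $Y_m(A)\times Y_{n-m}(A)$, where $Y_1(A)$ is a point.

We first assume that $n\geq5$. Take $\Sigma_s=W_o(B)$. Its $K$-points are dense by our assumption. By Lemma \ref{lem:descent}, the same holds for $\Sigma_0$, and for the image of $\Sigma_0$ in $Y_n(A)$. This image has dimension $2n-4$, because $\eta=\sum z_i^*\omega$ is generically non-degenerate on $\Sigma_0$. Hence it is some $Y_{m,p}$, and $Y_{m,p}$ is birational to $K_{n-2}(B)$. If $1<m<n-1$, then a resolution of $Y_{m,p}$ has $h^{2,0}=2$, whereas $h^{2,0}(K_{n-2}(B))=1$. Therefore $m=1$ or $m=n-1$. So $\Sigma_0=W_{\pm p}(A)$, which contradicts Theorem \ref{thm:key}.

We next assume that $n=3$. Let $P'\subset X_s=K_2(B)$ be the fiber of the Hilbert--Chow morphism over $3[o]$. It is a $K$-rational surface, since its curvilinear locus is an affine line bundle over $\PP(T_oB)$. By Lemma \ref{lem:JH} (1) and $v^2=6$, a properly semi-stable object on a wall has exactly two factors, and their classes lie in $\mathcal I_3$. Hence $s\leq1$ by Lemma \ref{lem:pell} (3). If $s=1$, then $X_1\dashrightarrow X_0$ is an isomorphism outside finitely many planes of extensions. The classes which contract $P'$ and these planes are linearly independent, and the Picard number is $2$. So $P'$ meets the planes in a finite set.

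Thus $P'$ has a birational transform $P\subset X_0$, and it contains a complete curve $C$ along which $X_s\dashrightarrow X_0$ is an isomorphism. The ray ${u'}^\perp$ has degree $0$ on $C$, so the ray $u_0^\perp$ does not. Therefore the image of $P$ in $Y_3(A)$ is not a point.

If this image is a curve, then it is a rational curve in the locus of non-reduced cycles. This locus is the bijective image of $A$ under $z\mapsto2[z]+[-2z]$, so it contains no rational curve. If the image is a surface, then it is some $Y_{m,p}$, because its $K$-points are dense. But $Y_{m,p}$ is birational to a K3 surface, so it is not unirational. In both cases we have a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

A twist over $k(t)$ removes the assumption that the Mordell--Weil group is finite.

\begin{thm}\label{thm:free}
Let $A$ be an abelian surface over $k$ with $\NS(A_{\bar k})=\Z H$ and $(H^2)=2d$, where $d$ is even and squarefree. Then $A$ has a free cycle of every degree $n\geq2$.
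\end{thm}

\begin{proof}
We use induction on $n$, for all $k$ and $A$ at once. The case $n=2$ is Proposition \ref{prop:two}. By Lemma \ref{lem:product}, we may assume that $n$ is an odd prime.

We set $K:=k(t)$ and $F:=k(\sqrt t)$. Let $A'$ be the quadratic twist of $A_K$ by $F/K$. Since $A(F)=A(k)$, the group $A'(K)=A(k)[2]$ is finite. Let $B$ be the abelian surface over $K$ attached to $A'$ by Lemma \ref{lem:descent}. It satisfies the assumptions of the present theorem. So $Y_{n-1}(B)(K)$ is dense, by induction and Lemma \ref{lem:dense}. By Proposition \ref{prop:prime}, $A'$ has a closed point of degree $n$ and sum $0$ which is not $2$-torsion. As $n$ is odd, it remains a closed point of $A'_F=A_F$. Let $x_1,\dots,x_n\in A(\bar F)$ be its geometric points.

We claim that $x_1\notin A(\bar k)$. As a point of $A'$, it has odd degree over $\bar k(t)$. Hence it is fixed by some $g\in\Gal(\bar K/\bar k(t))$ with $g(\sqrt t)=-\sqrt t$. On $A(\bar k)\subset A'(\bar K)$, such an element acts by $-1$. Since $2x_1\neq0$, the claim holds.

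Now consider
\[
M:=\Bigl\{(a_i)\in\Z^n\Bigm|\sum a_ix_i\in A(\bar k)\Bigr\}\otimes\Q.
\]
It contains $(1,\dots,1)$. By the claim, no non-zero multiple of $x_1$ lies in $A(\bar k)$, so $M\neq\Q^n$. The space $M$ is invariant under $\Gal(\bar F/F)$, which acts transitively on the $x_i$ and hence induces an $n$-cycle. Since $n$ is prime, an $n$-cycle acts irreducibly on $\Q^n/\Q(1,\dots,1)$. Therefore $M=\Q(1,\dots,1)$, and the cycle is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:dense}, it suffices to find free cycles of all degrees. So we may replace $A$ by a $k$-isogenous surface. An isogeny of degree $2$ multiplies $d$ by $2$ modulo rational squares. Hence we may assume that $\ord_2(d)$ is odd.

We write $d=m^2d_0$, where $d_0$ is squarefree and even. Let $K(H)\cong(\Z/d)^2$ be the kernel of the polarization. Its subgroup $K(H)[m]$ is Galois invariant and isotropic for the commutator pairing. So $A/K(H)[m]$ has a polarization of type $(1,d_0)$. It generates the geometric N\'eron--Severi group, because $d_0$ is squarefree. Now Theorem \ref{thm:free} applies.

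Finally, $1\in\delta(A/k)$ if and only if $A(k)$ is infinite, since $A_{\bar k}$ is simple.
\end{proof}

\section{Examples}\label{sect:example}

(1) Let $n=3$ and $d=10$. The unit $11+2\sqrt{30}$ gives $u'=(2,-1,5)$. There is no wall inside the movable cone, so $K_2(A)\cong K_2(B)$. The punctual Hilbert scheme of $B$ is a $k$-rational surface which parametrizes cycles of degree $3$ on $A$.

(2) Let $n=5$ and $d=2$. The unit $19+6\sqrt{10}$ gives $u'=(2,-3,9)$. The numbers $7+2\sqrt{10}$ and $13+4\sqrt{10}$ of norm $9$ give the vectors
\[
u_1=(1,-1,2),\qquad u_2=(-1,2,-8)
\]
of $\mathcal I_3$, whose walls lie inside the movable cone. So the bound in Lemma \ref{lem:pell} (2) is attained.

(3) Let $n=3$ and $d=1$. The second boundary of the movable cone is defined by the primitive vector $(1,-1,1)\in\mathcal I_2$. The corresponding contraction is not a Hilbert--Chow morphism, so Theorem \ref{thm:models} (3) is not available. Walls of this kind are the reason for the assumption at the prime $2$ in Theorem \ref{thm:main}.

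\section{Appendix}

\subsection{A rational curve on the Kummer surface.}

\begin{prop}\label{prop:two}
Under the assumptions of Theorem \ref{thm:free}, $A$ has a free cycle of degree $2$.
\end{prop}

\begin{proof}
Let $X=K_1(A)$ be the Kummer surface, with exceptional curves $E_a$, $a\in A[2]$. We have $E_0\cong\PP^1_k$. It suffices to find a curve $C\cong\PP^1_k$ on $X$ which is not exceptional, since its generic point is a free cycle $[x]+[-x]$.

We first assume that $d>2$, so that $2d$ is not a square. Let $h$ be the class on $X_{\bar k}$ whose pull-back to the blow-up of $A$ is $2H$. Then $(h^2)=4d$. A non-exceptional irreducible curve comes from a symmetric curve of class $\mu H$ with multiplicities $m_a\geq0$ at the points of $A[2]$. Its class is $\frac12(\mu h-\sum m_aE_a)$. For two such curves we have
\begin{equation}\label{eq:int}
(C,C')=d\mu\mu'-\tfrac12\sum_am_am_a',\qquad(C,E_a)=m_a.
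\end{equation}
We take positive integers $x,y$ with $x^2-2dy^2=1$. The class $yh-xE_0$ has square $-2$, so it is effective by the Riemann--Roch theorem. It has negative degree on $h-\sqrt{2d}\,E_0$, whereas the $E_a$ have non-negative degree. Hence it has a non-exceptional component $C$ with $m_0>\mu\sqrt{2d}$. By \eqref{eq:int}, any two curves with this property have negative intersection. So $C$ is unique, and it is a $(-2)$-curve defined over $k$.

It remains to find a divisor of odd degree on the conic $C$. If $m_0$ is odd, we take $E_0|_C$. Assume that $m_0$ is even. In the equality
\[
(m_0^2-2d\mu^2)+\sum_{a\neq0}m_a^2=4,
\]
the first term is a positive multiple of $4$. Hence $m_a=0$ for $a\neq0$. A symmetric divisor with even multiplicities at all points of $A[2]$ has a class divisible by $2$ \cite[sect.\ 2]{Mum}. Thus $\mu$ is even, and so $m_0/2$ is odd. The class $\frac12\sum E_a$ is integral and Galois invariant. Since $X(k)\neq\emptyset$, it comes from a line bundle over $k$. Its degree on $C$ is $m_0/2$, as required.

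We next assume that $d=2$. A pencil of class $H$ has four distinct base points, which form a coset of $K(H)\subset A[2]$ \cite[sect.\ 10.1]{BL}. Hence exactly one such pencil has $0$ as a base point. Its members are determined by their tangent lines at $0$. So they are symmetric, and the pencil is parametrized by $\PP(T_0A)=\PP^1_k$. A general member has genus $3$ and contains four fixed points of $-1$. We obtain an elliptic fibration $X\to\PP^1_k$ with sections $E_0,E_1,E_2,E_3$, corresponding to the points of $K(H)$. All curves of class $H$ are irreducible. Hence the vertical classes are spanned over $\Q$ by the fiber and the other twelve exceptional curves.

We take $E_0$ as the zero section, and let $C$ be the sum of $E_1,E_2,E_3$ in the Mordell--Weil group. It is a section defined over $k$. If it is exceptional, then $C=E_i$ with $0\leq i\leq3$, and the class
\[
E_1+E_2+E_3-2E_0-E_i
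\]
is vertical. This class is orthogonal to all vertical classes, but its square is negative. This contradiction completes the proof.
\end{proof}

\end{document}
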